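\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Del}{\Delta}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}
\newcommand{\sums}{\sideset{}{^*}\sum}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}

\title[The exact threshold for translation invariance]
  {Translation invariance in groups of prime order: \\ the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11B75; Secondary: 11B39, 11P70}

\begin{document}

\begin{abstract}
Let $N(m)$ be the sum of the differences $m-F$ over the Fibonacci numbers
$F=1,2,3,5,\dotsc$ smaller than $m$. We prove that if $p$ is prime and
$A\subset\Z/p\Z$ is a sufficiently large set with $N(m)<|A|<p/2$, then fewer
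than $2m$ non-zero elements $b$ satisfy $|(A+b)\stm A|<m$. For every large
$m$ and every prime $p>2N(m)$, this fails for a set of size $N(m)$. The
threshold in the theorems of Konyagin--Lev, Lev, and Huicochea, whose order of
magnitude is $m\ln m$, is thus determined exactly.

We also find the threshold for the condition $|(A+b)\stm A|\le m-d$: exactly
when $d$ is fixed and $m$ is large, and to within $o(m)$ in the whole range
$d=o(m)$. The results extend to all torsion-free groups.
\end{abstract}

\maketitle

\section{Background and motivation}

Given finite, non-empty subsets $A$ and $B$ of an abelian group, write
  $$ \Del_A(b):=|(A+b)\stm A|, \qquad \mu_A(B):=\max_{b\in B}\Del_A(b), $$
and $B^\pm:=B\cup\{0\}\cup(-B)$. The function $\Del_A$ goes back to Erd\H os
and Heilbronn \cite{eh} and Olson \cite{o}. We use the following standard
facts.
\begin{itemize}
\item[P1.] $\Del_A(-b)=\Del_A(b)$.
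\item[P2.] In a finite group, $\Del_A$ is unchanged if $A$ is replaced by its
  complement.
\item[P3.] $\Del_A(b+b')\le\Del_A(b)+\Del_A(b')$.
\item[P4.] $\mu_A(B)\ge(1-|A|/|B|)\,|A|$.
\end{itemize}

If $A$ is a long interval and $B=\{1,\dotsc,m\}$, then $\mu_A(B)=|B|$. One
asks how large $A$ must be, in terms of $|B|$, to ensure that no pair of sets
does better. Konyagin and Lev \cite{kl} showed that for the integers the
answer has order of magnitude $|B|\ln|B|$. Lev \cite{l} carried their theorem
over to groups of prime order under the additional hypothesis
$|B|<\sqrt{p/8}$, which was later removed by Huicochea.

\begin{theorem}[\cite{l,hu}]\label{t:old}
For some absolute constant $c>0$, all non-empty sets $A,B\subset\Z/p\Z$, with
$p$ prime, such that $1<|A|<p/2$, $B\cap(-B)=\est$, and $|B|<c|A|/\ln|A|$,
satisfy $\mu_A(B)\ge|B|$.
\end{theorem}

\section{The main results}

Let $F_k$ be the Fibonacci numbers, so that $F_{-1}=1$, $F_0=0$, $F_1=F_2=1$,
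and let $\phi=(1+\sqrt5)/2$. With $x_+:=\max\{x,0\}$, define
  $$ N_d(t):=\sum_{k\ge2}(t-dF_k)_+
      =(t-d)_++(t-2d)_++(t-3d)_++(t-5d)_++\dotsb. $$
For $k\ge1$ we have
\begin{equation}\label{e:N}
  N_d(t)=(k-1)t-d(F_{k+2}-2)\qquad\text{if } dF_k\le t\le dF_{k+1};
\end{equation}
in particular, $N_d(t)=t\log_\phi(t/d)+O(t)$ for $t\ge d$.

The case $d=1$ of our main theorem replaces the size condition of
Theorem~\ref{t:old} by the best possible one. Throughout this section $p$ is
a prime, and $A,B\subset\Z/p\Z$ are non-empty sets with $B\cap(-B)=\est$.

\begin{theorem}\label{t:main}
For every integer $d\ge1$ there exists $n_0$ with the following property. If
$n_0\le|A|<p/2$ and $|A|>N_d(|B|)$, then $\mu_A(B)>|B|-d$. The same
conclusion holds if $n_0\le|A|<p/2$ and $|A|=N_d(|B|)$, unless $B^\pm$ is an
arithmetic progression.
\end{theorem}

If $d$ is allowed to grow, the same formula is correct up to a small error.

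\begin{theorem}\label{t:unif}
For every $\eps>0$ there exists $K$ such that if $K|B|\le|A|<p/2$ and
$\mu_A(B)\le|B|-d$ with an integer $d\ge1$, then $|A|\le N_d(|B|)+\eps|B|$.
\end{theorem}

Both results are sharp.

\begin{theorem}\label{t:ex}
If $m$ and $d$ are positive integers, $m/d$ exceeds a suitable absolute
constant, and $p>2N_d(m)$, then there is a set $A\subset\Z/p\Z$ with
$|A|=N_d(m)$ and $\mu_A(\{1,\dotsc,m\})\le m-d$.
\end{theorem}

Two questions remain open. We do not compute $n_0$, nor do we know whether
any such restriction is needed for $d=1$. We also do not know whether
Theorem~\ref{t:unif} holds with $\eps=0$. Some lower bound on $|A|/|B|$ is
necessary there: if $A=\{0,L,4L,6L\}+[0,L)$, $B=[1,6L]$, and $d=3L$, then
$\mu_A(B)=|B|-d$, while $|A|=4L$ and $N_d(|B|)=3L$.

The proof starts by rectifying $B$, as in \cite{l}. We then cut $A$ into
blocks of length $\max B$. A count of pairs shows that the number of elements
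missing from successive blocks grows at least at the Fibonacci rate. This
count is not precise enough for the last few blocks, so we combine it with a
recurrence for the number of elements of $A$ in an arc of residue classes. The
recurrence is the one satisfied by the cost of optimal binary trees with
branch costs $1$ and $2$; see Horibe \cite{ho}. The sets in
Theorem~\ref{t:ex} are a two-sided variant of the example in \cite{kl}.

Section~\ref{s:tools} contains the lemmas. Theorem~\ref{t:ex} is proved in
Section~\ref{s:ex}, and Theorems~\ref{t:main} and~\ref{t:unif} in
Section~\ref{s:proof}. Section~\ref{s:app} gives two applications.

\section{The toolbox}\label{s:tools}

All intervals of the form $[x,y)$ or $[x,y]$ consist of integers, and are
identified with their images in cyclic groups where appropriate. We write
$2B:=B+B$. The first two lemmas are due to Hamidoune, Llad\'o, and Serra, and
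to Freiman; we state them as they are used in \cite{l}.

\begin{lemma}[{\cite[Lemma~3.1]{hls}}]\label{l:hls}
If $A,C\subset\Z/p\Z$ are non-empty, $p$ is prime, $|A|\le p/2$, and
$C\cap(-C)=\est$, then $\mu_A(C)>|C|-|C|^2/|A|$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~2.11]{n}}]\label{l:fr}
If $p$ is prime and $S\subset\Z/p\Z$ satisfies $|S|<p/35$ and
$|2S|\le2.4|S|-3$, then $S$ lies in an arithmetic progression of at most
$|2S|-|S|+1$ terms.
\end{lemma}

\begin{lemma}\label{l:rect}
Let $p$ be prime, $A,B\subset\Z/p\Z$, $B\cap(-B)=\est$, $|A|=n$, and $|B|=m$.
Suppose that $100\le100m\le n<p/2$ and $\mu_A(B)<m$. After dilating both sets
and changing the signs of some elements of $B$, we have $M\in B\seq[1,M]$ with
$M\le m+9m^2/n$.
\end{lemma}

\begin{proof}
Write $2B^\pm=C^\pm$ with $C\cap(-C)=\est$. By P1 and P3, $\mu_A(C)\le2m-2$.
Lemma~\ref{l:hls}, applied to a subset of $C$ of size $\min\{|C|,3m\}$, shows
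that this size is less than $2m-2+9m^2/n<3m$. Hence
$|2B^\pm|<4m-3+18m^2/n<2.4|B^\pm|-3$. By Lemma~\ref{l:fr}, a dilate of
$B^\pm$ lies in an interval of fewer than $2m+18m^2/n$ residues. As $B^\pm$ is
symmetric and contains $0$, the assertion follows.
\end{proof}

\begin{lemma}\label{l:fib}
If $d\ge1$ and $t\ge2d$ are integers, then $t=j+q$ with integers
$j,q\ge\max\{d,t/5\}$ such that $N_d(t)=N_d(j)+N_d(q)+j+2(q-d)$.
\end{lemma}

\begin{proof}
Let $dF_k\le t\le dF_{k+1}$ with $k\ge3$. Choose $j\in[dF_{k-1},dF_k]$ and
$q\in[dF_{k-2},dF_{k-1}]$ with $j+q=t$, and use \eqref{e:N} and
$F_{k+1}\le5F_{k-2}$.
\end{proof}

For the rest of this section, fix a set $B\seq[1,M]$ of $m=M-e$ integers with
$M\in B$. Call $j$ \emph{admissible} if $M-j\in B$. Thus $0$ is admissible,
and so are all but $e$ elements of $[1,M)$. A starred sum runs over positive
admissible values only.

A \emph{chain} is a finite sequence of non-empty subsets of $\Z/M\Z$, called
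its \emph{terms}. A \emph{step} is a pair $S=(X,X')$ of consecutive terms.
Terms and steps are distinguished by their positions, even if they are equal as
sets. Put
  $$ v_S(0):=|X\stm X'|,\qquad v_S(j):=|(X+j)\stm(X\cup X')|\quad(j\ge1). $$
We say that a family of chains has \emph{slack} $s$ if
\begin{equation}\label{e:slack}
  \sum_S v_S(j)\le j+s\qquad\text{for every admissible } j,
\end{equation}
and we then write $\kappa:=e+s$. By the case $j=0$, every term contains all but
at most $s$ elements of the union of the earlier terms of its chain. We list
all terms of the family as $Y_1,Y_2,\dotsc$ in non-decreasing order of size,
and put $\sigma_k:=|Y_1|+\dotsb+|Y_k|$.

\begin{lemma}\label{l:pairs}
In a family with slack $s$, let $T$ be a set of steps $(X_i,X_i')$,
$1\le i\le k$, numbered so that $h_i:=|X_i|$ is non-decreasing. Put
$u_i:=|X_i\cup X_i'|$ and $\Sigma_i:=h_1+\dotsb+h_i$. If $\Sigma_k<M/2$, then
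  $$ 0\le\sums_{j\le\Sigma_k}\ \sum_{S\notin T}v_S(j)
     \le\sum_{i=1}^k h_i(u_i-\Sigma_i+\kappa)
     \le h_k\sum_{i=1}^k(u_i-\Sigma_i+\kappa). $$
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_k$ and let $P_k$ be the middle sum. For distinct
$x,x'\in X_i$, at most one of $x-x'$ and $x'-x$ lies in $[1,\Sigma]$. So at
most $h_iu_i-\binom{h_i+1}2$ pairs $(x,y)\in X_i\times(X_i\cup X_i')$ satisfy
$y-x\in[1,\Sigma]$. These bounds add up to $P_k+\binom\Sigma2-\kappa\Sigma$.
Therefore
  $$ \sums_{j\le\Sigma}\ \sum_{S\in T}v_S(j)
     \ge(\Sigma-e)\Sigma-P_k-\binom\Sigma2+\kappa\Sigma
     =\binom{\Sigma+1}2+s\Sigma-P_k. $$
Comparing with \eqref{e:slack} gives the second inequality. In the same way
$P_i\ge0$ for all $i\le k$, and by partial summation
  $$ \sum_{i=1}^k(u_i-\Sigma_i+\kappa)
     =\frac{P_k}{h_k}+\sum_{i<k}P_i\Big(\frac1{h_i}-\frac1{h_{i+1}}\Big)
     \ge\frac{P_k}{h_k}. \qedhere $$
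\end{proof}

Suppose that there are at most $r$ chains and that $\sigma_{k+r}+s<M/2$. Choose
$k$ of the terms $Y_1,\dotsc,Y_{k+r}$ that are not initial in their chains, and
let $T$ consist of the steps ending at them. Then
$\Sigma_k\le\sum u_i\le\sigma_{k+r}-\sigma_r+s$, and $\Sigma_i\ge\sigma_i$.
Hence
\begin{equation}\label{e:eps}
  \eps_k:=\sigma_{k+r}-\sigma_r+s-\sum_{i\le k}(\sigma_i-\kappa)
   \ge(\Sigma_k-\sigma_k)+\sum_{i\le k}(u_i-\Sigma_i+\kappa),
\end{equation}
and both summands on the right are non-negative.

\begin{lemma}\label{l:growth}
Let $r\in\{2,4\}$, and define $\theta>1$ by $\theta^{r-1}(\theta-1)=1$.
Consider a family of at most $r$ chains with slack $s$. Suppose that all terms
have size at least $a$, where $1\le a\le M$, and that
$\kappa\le\min\{Ka,M/50\}$. If $k^*$ is the number of terms of size less than
$M/25$, then
  $$ \sigma_{k^*}+s<M/2,\qquad k^*\le\log_\theta(M/a)+O_K(1),\qquad
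     \sum_{i>k^*}(M-|Y_i|)=O(M). $$
\end{lemma}

\begin{proof}
Call a term small if its size is less than $M/25$. Every small term, other than
the last small term of its chain, begins a step with
$|X\cup X'|+\kappa\le2M/25$. For any set of such steps with $\Sigma_k<M/2$,
Lemma~\ref{l:pairs} gives $0\le2M\Sigma_k/25-\Sigma_k^2/2$, that is,
$\Sigma_k\le4M/25$. Adding these steps one at a time, we see that the same
bound holds for all of them together. Thus $\sigma_{k^*}\le8M/25$, which gives
the first assertion.

Put $\tau_i:=\sigma_i-\kappa\ge(i-K)a$. By \eqref{e:eps},
$\tau_{k+r}\ge\sum_{i\le k}\tau_i-2Ka$ whenever $k+r\le k^*$. For a suitable
$k_0=k_0(K)$ we therefore have $\tau_i\ge a$ for $i\ge k_0$, and
$\tau_{k+r}\ge a+\sum_{i=k_0}^k\tau_i$ for $k_0\le k\le k^*-r$. Induction
yields $\tau_i\ge a\theta^{i-k_0+1-r}$ for $k_0\le i\le k^*$. The second
assertion follows.

If $(X,X')$ is a step and $X$ is not small, then each residue outside
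$X\cup X'$ equals $x+j$, with $x\in X$ and $j$ admissible, in at least
$|X|-e\ge M/50$ ways. Summing \eqref{e:slack} over $j$ shows that
$\sum(M-|X\cup X'|)\le100M$ over these steps. Also, $\sum|X'\stm X|\le M+s$
along each chain. This proves the last assertion.
\end{proof}

We now explain how chains arise. For a set $A\seq\Z$, we call the elements of
$A$ \emph{points} and all other integers \emph{holes}. A \emph{window} is an
interval of $M$ integers. Suppose that $A$ has period $p$; its size and the
function $\Del_A$ are then those of its image in $\Z/p\Z$.

Fix $w\le z<w+p$, and let $H_i\seq\Z/M\Z$ be the set of residues of the holes
in the \emph{block} $Q_i:=[w+iM,w+(i+1)M)$. Provided that these sets are
non-empty, we have the \emph{right} and \emph{left} chains
  $$ -H_0,-H_1,\dotsc,-H_{\lfloor(z-w)/M\rfloor}\qquad\text{and}\qquad
     H_0,H_{-1},\dotsc,H_{-\lfloor(w+p-z)/M\rfloor}. $$
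They have more than $p/M$ terms in total, and $|A|\le M+\sum_i(M-|Y_i|)$.

\begin{lemma}\label{l:win}
Suppose that $\mu_A(B)\le m-d$, that $Q_0$ contains $a$ holes, and that
$[z,z+M)$ contains $a'$ points. Put $s:=a+a'-d-e$. Then for every admissible
$j$, with $b=M-j$,
\begin{multline}\label{e:budget}
  \#\{x\in[w,z)\colon x\notin A,\ x+b\in A\} \\
  +\#\{y\in[z-p+M,w+M)\colon y\notin A,\ y-b\in A\}\le j+s.
\end{multline}
In particular, $s\ge0$, and the right and left chains form a family with slack
$s$.
\end{lemma}

\begin{proof}
Count the points $x\in[z-p,z)$ with $x+b\notin A$. Since
$\sum_{w\le x<z}(1_A(x)-1_A(x+b))$ telescopes, we get
\begin{align}
  \Del_A(b)={}&|A\cap[w,w+b)|-|A\cap[z,z+b)| \notag\\
    &+\#\{x\in[w,z)\colon x\notin A,\ x+b\in A\} \label{e:id}\\
    &+\#\{y\in[z-p+b,w+b)\colon y\notin A,\ y-b\in A\}. \notag
\end{align}
If $[w+b,w+M)$ contains $f$ holes, then the first term is $b-a+f$, and the last
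term is at least the second count in \eqref{e:budget} minus $f$. As
$\Del_A(b)\le M-e-d$, this proves \eqref{e:budget}.

If $x\in Q_i$, then $x+b\in Q_i\cup Q_{i+1}$, and $x+b\in Q_{i+1}$ when $j=0$.
So for the step $S=(-H_i,-H_{i+1})$, the number $v_S(j)$ is at most the number
of holes $x\in Q_i$ with $x+b\in A$. The left chain is treated symmetrically.
\end{proof}

We apply this also to finite sets $A\subset\Z$, by repeating $A$ with a very
large period divisible by $M$ and taking $z$ far from all copies of $A$. Then
$a'=0$, both chains end with the whole group, and the ranges in
\eqref{e:budget} become $x\ge w$ and $y<w+M$.

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

Let $A$ consist of the integers
  $$ im+d-1-u\quad(dF_{2i}\le u<m)\qquad\text{and}\qquad
     -im+u\quad(dF_{2i+1}\le u<m), $$
for all $i\ge1$. Then $|A|=N_d(m)$, and $A$ is a union of $O(\ln(m/d))$
intervals. For $1\le b<d$ this already gives
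$\Del_A(b)=O(d\ln(m/d))$, which is at most $m-d$ when $m/d$ is large.

Let $d\le b\le m$ and $j=m-b$. By \eqref{e:id} with $w=0$,
  $$ \Del_A(b)=b-d+\#\{x\ge0\colon x\notin A,\ x+b\in A\}
                  +\#\{y<d\colon y\notin A,\ y-b\in A\}. $$
The non-negative holes are the numbers $x=im+d-1-u$ with $i\ge0$ and
$0\le u<\min\{h_i,m\}$, where $h_0=d$ and $h_i=dF_{2i}$ for $i\ge1$. If
$u+j\ge m$, then $x+b=im+d-1-(u+j-m)$ is a hole. Otherwise $x+b$ is a point
only if $u+j\ge h_{i+1}$. So each $i$ contributes at most
$|[1,j]\cap(h_{i+1}-h_i,h_{i+1}]|$ to the first count. The same holds for the
second count, with $h_0=d$ and $h_i=dF_{2i+1}$.

The intervals $(h_{i+1}-h_i,h_{i+1}]$ arising from the two sides are $(0,d]$
and $(dF_{k-1},dF_k]$ for $k\ge3$. They are pairwise disjoint, whence
$\Del_A(b)\le b-d+j=m-d$.

Finally, by \eqref{e:N} the diameter of $A$ is $N_d(m)+O(m)$, which is less
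than $p$ when $m/d$ is large. Reduction modulo $p$ therefore preserves $|A|$,
and does not increase $\Del_A$.

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:unif}}\label{s:proof}

If $d$ is fixed, $n\to\infty$, and $n\ge N_d(m)$, then $n/m\to\infty$. Both
theorems therefore follow by applying the next statement to a sequence of
counterexamples.

\begin{proposition}
Consider a sequence of primes $p$, integers $d\ge1$, and non-empty sets
$A,B\subset\Z/p\Z$ with $B\cap(-B)=\est$, such that $n:=|A|$ and $m:=|B|$
satisfy
  $$ N_d(m)\le n<p/2,\qquad \mu_A(B)\le m-d,\qquad n/m\to\infty. $$
Then $n=N_d(m)+o(m)$ along a subsequence. If $d$ is constant, then along a
subsequence $n=N_d(m)$ and $B^\pm$ is an arithmetic progression.
\end{proposition}

We discard finitely many members of the sequence whenever convenient. Implied
constants are absolute unless indicated otherwise. Note that $m>d$, since
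$\mu_A(B)\ge1$.

\subsection{Reduction to the integers}\label{ss:red}
By Lemma~\ref{l:rect}, we may assume that $M\in B\seq[1,M]$, where $M=m+e$ and
$e=o(m)$. Regard $A$ as a periodic set of integers. Choose $w$ and $z$ so as to
minimize the numbers $a$ and $a'$ of Lemma~\ref{l:win}. By P2, we may replace
$A$ by its complement to ensure $a'\le a$; we still have $|A|\ge n$ and
$p>2n$.

As $s\ge0$, we have $a\ge d/2$, and also $\kappa=a+a'-d\le2a$. For $x\in A$,
the interval $[x-M,x+M]$ contains a block, so at least $a-2e$ of the numbers
$x\pm b$ with $b\in B$ are holes. Thus $(a-2e)|A|\le2m^2$, and $a=o(m)$.
Lemma~\ref{l:growth} with $r=2$ now gives
  $$ n\le k^*M+O(M)\le M\log_\phi(M/a)+O(M)\le m\log_\phi(m/a)+O(m), $$
where the last step uses $e\le2a$. Since $n/m\to\infty$ and
$n\ge m\log_\phi(m/d)-O(m)$, we conclude that
\begin{equation}\label{e:rough}
  m/d\to\infty,\qquad a,e,s=O(d),\qquad k^*\ge\log_\phi(M/d)-O(1).
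\end{equation}
The only properties of the two windows used here are that $a'\le a$ and that
every block has at least $a$ holes.

We claim that $a'=o(d)$. Suppose instead that $a'\ge\xi d$ along a subsequence,
with $\xi>0$ fixed. Cut each of the two chains after its last term of size at
most $M/2$. In each part cut off, reverse the order and replace every term $X$
by $-\overline X$, where the bar denotes the complement. A step $S=(X,X')$
becomes $\tilde S=(-\overline{X'},-\overline X)$. We have
$v_{\tilde S}(0)=v_S(0)$ and, for $j\ge1$,
  $$ v_{\tilde S}(j)=|((X\cap X')+j)\stm X'|\le v_S(j)+v_S(0). $$
We obtain at most four chains, with slack $2s$, whose terms have sizes between
$a'$ and $M/2+s$. By Lemma~\ref{l:growth} with $r=4$, they have at most
$\log_\theta(M/d)+O_\xi(1)$ terms, where $\theta>4/3>\sqrt\phi$. But the number
of terms exceeds $p/M>(2-o(1))\log_\phi(M/d)$. This contradiction proves the
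claim.

The finite set $A\cap[z-p,z)$ has at least $n$ elements, and for each $b\in B$
its value of $\Del$ is at most $\Del_A(b)+a'$. Moreover,
  $$ 0\le N_{d-a'}(m)-N_d(m)=O(a'm/d)=o(m), $$
and $a'=0$ if $d$ is constant. We replace $A$ by this set and $d$ by $d-a'$.
From now on, then, $A\subset\Z$ is finite and
\begin{equation}\label{e:hyp}
  \mu_A(B)\le m-d,\qquad |A|\ge N_d(m)-o(m).
\end{equation}
It remains to prove that, along a subsequence, $|A|\le N_d(m)+o(m)$, and that
for constant $d$ we have $|A|\le N_d(m)$ and $e=0$.

\subsection{The choice of blocks}
Take any partition of $\Z$ into windows, and let $Q_0$ be one with the fewest
holes, say $a$. Now $a'=0$ and $\kappa=a-d$, and \eqref{e:rough} holds by the
same argument as before. We take $Y_1$ and $Y_2$ to be the two initial terms.
For $k+2\le k^*$, let $T_k$ be the set of steps ending at
$Y_3,\dotsc,Y_{k+2}$, and define $\eps_k\ge0$ by \eqref{e:eps} with $r=2$.

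The numbers $\tau_k=\sigma_k-\kappa$ satisfy $\tau_1=d$, $\tau_2=2d+\kappa$,
and
  $$ \tau_{k+2}=2d+e+\eps_k+\sum_{i\le k}\tau_i. $$
Writing $G_2:=\kappa$ and $G_{i+2}:=e+\eps_i$ for $i\ge1$, we get by induction
\begin{equation}\label{e:sigma}
  \sigma_k=dF_{k+1}+\kappa+\sum_{i=2}^kG_iF_{k-i-1}\qquad(k\le k^*).
\end{equation}
Since $\sigma_{k^*}<M$ and $\phi^{k^*}\gg M/d$, it follows that
\begin{equation}\label{e:G}
  \sum_{i=2}^{k^*-2}G_i\phi^{-i}=O(d),\qquad\text{and so}\qquad
  \sigma_k=O(d\phi^k)\quad(k\le k^*-2).
\end{equation}

Let $E$ be the set of residue classes modulo $M$ that miss $A$. Every other
class contributes to $\Del_A(M)$, so $|E|\ge d+e$. Each term of the left chain
contains $E$, and each term of the right chain contains $-E$.

Put $J:=2e+d$, and choose $k=O(1)$ with $kd\ge2(J+s)$. There are at least $d$
admissible $j\in[1,J]$. For each of them, \eqref{e:slack} gives, with the
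appropriate signs,
  $$ \sum_{(X,X')\in T_k}|(\pm E+j)\cap(X\cup X')|\ge k|E|-j-s\ge kd/2. $$
The sets $X\cup X'$ here have total size $O(d)$. By averaging over their
elements, some arc of $J$ consecutive classes contains $\gg d$ elements of $E$.

Translate $A$ so that this arc is $[0,J)$. We now fix the partition by taking
$w=-\lfloor M/2\rfloor$. After a further translation by a multiple of $M$, the
block $Q_0$ has the fewest holes. All our notation refers from now on to this
partition, for which \eqref{e:rough}, \eqref{e:sigma}, and \eqref{e:G} hold.

\subsection{A recurrence}
Let
  $$ \nu^+(u):=\#\{i\ge1\colon iM-u\in A\},\qquad
     \nu^-(u):=\#\{i\ge1\colon -iM+u\in A\}. $$
Set $u_0:=J+4e+d$ and $I_t:=[u_0,u_0+t)$, and define
  $$ C(t):=\sum_{u\in I_t}\big(\nu^+(u)+\nu^-(u)\big). $$
Then $|A|\le C(M)$, and
\begin{equation}\label{e:CY}
  C(t)=\sum_{l\ge3}|I_t\stm Y_l|\qquad\text{if } u_0+t<M/2.
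\end{equation}

Let $j\ge1$ be admissible and $b=M-j$. Apart from the one with $i=1$, each
point counted by $\nu^+(u+j)$ has the form $x+b$, where $x=iM-u$ with $i\ge1$.
Either $x$ is counted by $\nu^+(u)$, or it is counted in \eqref{e:budget}. The
same applies to $\nu^-$. Hence, if each of $I^+,I^-\seq(-J,u_0+M)$ consists of
integers distinct modulo $M$, then
\begin{equation}\label{e:shift}
  \sum_\pm\sum_{u\in I^\pm}\nu^\pm(u+j)
     \le\sum_\pm\sum_{u\in I^\pm}\big(\nu^\pm(u)+1\big)+j+s.
\end{equation}
In particular,
\begin{equation}\label{e:rec}
  C(j+q)\le C(j)+C(q)+j+2q+s\qquad(j\text{ admissible},\ j+q\le M).
\end{equation}

\begin{lemma}\label{l:prop}
There is an absolute constant $K_1$ with the following property. If
$t_0\ge K_1d$, $\lambda$ is real, and the inequality
$C(t)\le N_d(t)+\lambda t-K_1d$ holds for $t_0\le t\le6t_0$, then it holds for
$t_0\le t\le M$.
\end{lemma}

\begin{proof}
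Let $t>6t_0$, and write $t=j+q$ as in Lemma~\ref{l:fib}. Increasing $j$ and
decreasing $q$ by at most $e=O(d)$, we make $j$ admissible while keeping
$j,q\ge t/6$. The slopes of $N_d$ on $[t/6,t]$ differ by $O(1)$, so that
$N_d(j)+N_d(q)+j+2q\le N_d(t)+O(d)$. By \eqref{e:rec} and induction,
$C(t)\le N_d(t)+\lambda t-2K_1d+O(d)$. This suffices if $K_1$ is large.
\end{proof}

\begin{lemma}\label{l:crude}
We have $C(t)\le N_d(t)+O(t)$ for $d\le t\le M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:prop}, it is enough to show that
$\sum_{u_0\le u\le L}\nu(u)=O(d)$, where $L=u_0+6K_1d$ and $\nu$ is either of
$\nu^\pm$. By the choice of the origin, $\nu$ vanishes on a set
$E'\seq(-J,J)$ with $|E'|\gg d$.

For $u\in[J,L]$, let $\omega(u)$ be the number of $x\in E'$ with $u-x$
admissible. Then $\sum_u(|E'|-\omega(u))\le e|E'|$, so $\omega\ge|E'|/2$ on a
set $W$ containing all but at most $2e$ elements of $[J,L]$. Summing
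\eqref{e:shift} for the set $E'$ over the admissible $j\in[1,L+J]$ gives
$\sum_u\omega(u)\nu(u)=O(d^2)$. Thus $\sum_{u\in W}\nu(u)=O(d)$.

For each $u\in[u_0,L]$, at least $d$ values $j\in[1,4e+d]$ are admissible and
satisfy $u-j\in W$. Summing \eqref{e:shift} for the set $W$ over the admissible
$j\in[1,4e+d]$ gives $d\sum_{u_0\le u\le L}\nu(u)=O(d^2)$.
\end{proof}

\subsection{The holes fill out arcs}
By \eqref{e:G}, we can pass to a subsequence along which $G_i/d$ tends to a
limit $g_i\ge0$ for every $i$, and $\sum g_i\phi^{-i}<\infty$. Put
  $$ \rho:=1+\sum_{i\ge2}g_i\phi^{-i-2},\qquad y_l:=\rho dF_{l-1}. $$
In this subsection, $o(\cdot)$ refers to an iterated limit: we first take the
upper limit along the sequence, with $l$ fixed, and then let $l\to\infty$.
Likewise, assertions are made for every sufficiently large fixed $l$ and all
sufficiently late members of the sequence.

By \eqref{e:sigma} and dominated convergence,
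  $$ \sigma_l=(1+o(1))\rho dF_{l+1},\qquad |Y_l|=(1+o(1))y_l,\qquad
     \eps_l=o(y_l). $$
According to \eqref{e:eps}, the first terms of the steps in $T_l$ have total
size at most $\sigma_l+\eps_l$. Since $\eps_l<|Y_{l+1}|-|Y_l|$, these first
terms are exactly $Y_1,\dotsc,Y_l$. Consequently, $(Y_l,Y_{l+2})$ is a step.
Also, $Y_1,\dotsc,Y_{l+1}$ form initial segments of the two chains, ending at
$Y_l$ and $Y_{l+1}$.

Consider the part of a chain that starts at $Y_l$. Let $V_l(j)$ be the sum of
$v_S(j)$ over its steps, and let $R_l(t)$ be the sum of $|I_t\stm Y|$ over its
terms. None of these steps belongs to $T_{l-1}$, so Lemma~\ref{l:pairs} and
\eqref{e:eps} give
\begin{equation}\label{e:res}
  \sums_{j\le\sigma_{l-1}}V_l(j)\le\sigma_{l-1}\eps_{l-1}=o(y_l^2).
\end{equation}

We first show that
\begin{equation}\label{e:R1}
  R_{l+2}(\sigma_{l-1})=o(y_l).
\end{equation}
Fix a small $\zeta>0$ and put $q=\lfloor\zeta y_l\rfloor$. By \eqref{e:G}, the
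terms of size at most $q$ contribute at least
  $$ \sum_{i\ge3}(q-|Y_i|)_+\ge q\log_\phi(q/d)-O(q) $$
to the sum \eqref{e:CY} for $C(q)$. By Lemma~\ref{l:crude}, the larger terms
therefore contribute at most $K_2q$, where $K_2$ is an absolute integer
constant. In particular, $R_{l+2}(q)\le K_2q$.

If $\zeta$ is small enough, the terms $Y_l,Y_{l-2},\dotsc,Y_{l-4K_2}$ all have
size greater than $q$, so one of them contains at least half of $I_q$. Hence
$|X\cap I_q|\ge q/2-s$ for every step $(X,X')$ from $Y_l$ onwards. For such a
step, every element of $I_{\sigma_{l-1}}\stm I_q$ outside $X\cup X'$ equals
$x+j$, with $x\in X$ and admissible $j\in[1,\sigma_{l-1}]$, in at least
$q/2-s-e\ge q/3$ ways. By \eqref{e:res},
  $$ R_{l+2}(\sigma_{l-1})\le K_2q+s+\frac3q\sums_{j\le\sigma_{l-1}}V_l(j)
      \le K_2\zeta y_l+o(y_l). $$
As $\zeta$ is arbitrarily small, \eqref{e:R1} follows.

Next, fix $\zeta\in(0,1/3)$ and put $t_l:=\lfloor(1-\zeta)y_l\rfloor$. Then
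$t_{l+2}-t_l\le(1-\zeta/2)\sigma_{l-1}$. By \eqref{e:res}, there is an
admissible $j\in[t_{l+2}-t_l,\sigma_{l-1}]$ with $V_l(j)=o(y_l)$. We have
$I_{t_{l+2}}\seq I_j\cup(I_{t_l}+j)$, and for every step $S=(X,X')$,
  $$ |(I_{t_l}+j)\stm X'|\le|I_{t_l}\stm X|+v_S(j)+v_S(0). $$
Summing over the steps from $Y_l$ onwards and using \eqref{e:R1}, we obtain
  $$ R_{l+2}(t_{l+2})\le R_{l+2}(j)+R_l(t_l)+V_l(j)+s\le R_l(t_l)+o(y_l). $$
For each fixed $l\ge3$, the ratio $R_l(t_l)/d$ is bounded by
Lemma~\ref{l:crude}. Since $y_l$ grows geometrically, it follows that
$R_l(t_l)=o(y_l)$.

Now let $y_l\le t\le6y_l$, so that $t\le t_{l+5}\le t_{l+6}$. For $i\ge3$ we
have $|I_t\stm Y_i|\le(t-t_i)_++R_i(t_i)$. Using this for $i<l+5$, and bounding
the remaining terms of \eqref{e:CY} by $R_{l+5}(t_{l+5})+R_{l+6}(t_{l+6})$, we
get
  $$ C(t)\le\sum_{i\ge3}(t-t_i)_++\sum_{i=3}^{l+6}R_i(t_i)
      \le N_{\rho d}(t)+O(\zeta t)+o(t). $$
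Some $dF_k$ with $k\ge2$ lies between $t/3$ and $2t/3$. The corresponding
summand shows that $N_{\rho d}(t)\le N_d(t)-\gamma t$, where
$\gamma:=\min\{\rho-1,1\}/3$. Letting $\zeta\to0$, we conclude that
\begin{equation}\label{e:base}
  C(t)\le N_d(t)-\gamma t+o(t)\qquad\text{uniformly for } y_l\le t\le6y_l.
\end{equation}

\subsection{Completion of the proof}
Given $\xi>0$, we can by \eqref{e:base} apply Lemma~\ref{l:prop} with
$\lambda=\xi-\gamma$ and $t_0=y_l$, for a large fixed $l$. This gives
$|A|\le C(M)\le N_d(M)+(\xi-\gamma)M$. Also,
$N_d(M)-N_d(m)=O(d\ln(m/d))=o(m)$. Thus, along our subsequence,
  $$ |A|\le N_d(m)-\gamma m+o(m). $$
This proves the first assertion of the Proposition. Together with
\eqref{e:hyp}, it also shows that $\gamma=0$. Hence $\rho=1$, and all $g_i$
vanish.

Suppose now that $d$ is constant. The integers $G_2$ and $G_3$ are then
eventually zero. So $e=s=0$, $M=m$, and $a=d$; and \eqref{e:sigma} gives
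$|Y_3|=d$. As $|E|\ge d$ and $s=0$, both terms of the step ending at $Y_3$ are
equal to $E$, or both to $-E$. Now \eqref{e:slack} with $j=1$ gives
$|(E+1)\stm E|\le1$, so $E$ is an arc of $d$ classes. This arc meets $[0,J)$.
Therefore the holes of $Q_0$ are $d$ consecutive integers. Translating $A$ and
the blocks together, we may assume that they form the interval $[0,d)$.

For $0\le t\le m$, let $C_0(t)$ be the number of points of the form
  $$ im+d-1-u\quad\text{or}\quad -im+u,\qquad i\ge1,\ \ 0\le u<t. $$
Then $C_0(m)=|A|$, and $C_0(t)=0$ for $t\le d$. We repeat the derivation of
\eqref{e:rec}. Every $j\in[1,m)$ is now admissible, and $s=0$. Moreover, if
$u<d$, then the numbers $d-1-u$ and $u$ corresponding to $i=0$ are holes of
$Q_0$, and so lie in the ranges of \eqref{e:budget}. For these $u$ the summand
$1$ in \eqref{e:shift} is therefore not needed. We obtain
  $$ C_0(j+q)\le C_0(j)+C_0(q)+j+2(q-d)\qquad(j\ge1,\ q\ge d,\ j+q\le m). $$
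For $d<t\le2d$, the choice $q=d$ gives $C_0(t)\le t-d=N_d(t)$. For larger $t$,
Lemma~\ref{l:fib} and induction give $C_0(t)\le N_d(t)$. In particular
$|A|\le N_d(m)$, and the proof is complete.

\section{Applications: sumsets and torsion-free groups}\label{s:app}

Bollob\'as, Leader, and Tiba \cite[Theorem~23]{blt} observed that two
translates of $A$ suffice to attain the Cauchy--Davenport bound when
$|A|\gg|B|\ln|B|$. We can now give the exact condition. This also extends the
range of the last restricted sumset estimate of \cite{l}.

\begin{theorem}
There is an absolute constant $n_0$ with the following property. If $p$ is
prime, $A,B\subset\Z/p\Z$, $|B|\ge2$, $n_0\le|A|<p/2$, and $|A|>N_1(|B|-1)$,
then there are $b_1,b_2\in B$ with
  $$ |(A+b_1)\cup(A+b_2)|\ge|A|+|B|-1. $$
Consequently, for every map $\tau\colon B\to A$,
  $$ |\{a+b\colon a\in A,\ b\in B,\ a\ne\tau(b)\}|\ge|A|+|B|-3. $$
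\end{theorem}

\begin{proof}
We have $|B|\le|A|+1\le(p+1)/2$. By the Cauchy--Davenport theorem, $B-B$
contains a set $C$ with $|C|=|B|-1$ and $C\cap(-C)=\est$. By
Theorem~\ref{t:main}, $\Del_A(b_1-b_2)\ge|B|-1$ for some $b_1,b_2\in B$, which
is the first assertion. The restriction $a\ne\tau(b)$ removes at most one
element from each of the two translates.
\end{proof}

Theorem~\ref{t:ex}, with $d=1$ and $B=[0,m]$, shows that the first assertion
can fail for $|A|=N_1(|B|-1)$.

Finally, in a multiplicatively written group put $\Del_A(b):=|bA\stm A|$.
Properties P1, P3, and P4 remain valid.

\begin{theorem}
The first assertion of Theorem~\ref{t:main}, and Theorem~\ref{t:unif}, hold
with the condition $|A|<p/2$ omitted for finite, non-empty subsets $A$ and $B$
of any torsion-free group, abelian or not, such that $B\cap B^{-1}=\est$.
\end{theorem}

\begin{proof}
For the integers, reduce modulo a large prime. In general, write $n=|A|$ and
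$m=|B|$. It suffices to show that $\Gamma:=\langle B\rangle$ is cyclic whenever
$\mu_A(B)\le m$ and $n/m$ exceeds an absolute constant. Indeed, the
intersections of $A$ with the right cosets of $\Gamma$ can then be placed far
apart in $\Z$ without changing $\Del_A$ on $B$. We use a ball-packing argument
of the kind found in \cite{bft}.

Let $S=B\cup\{1\}\cup B^{-1}$ and $k=\lfloor n/(2m)\rfloor$. By P3 and P4,
$|S^k|\le2n$. The Cayley graph of the infinite group $\Gamma$ with respect to
$S$ contains a two-way infinite geodesic. Put $r_i=(3^i-1)/2$, and suppose that
some vertex is at distance at least $r_{10}$ from this geodesic. Join that
vertex to the geodesic by a shortest path, ending at $x$.

For $1\le i\le9$, take $x$ and the vertices at distance $3^i$ from $x$ on this
path and on the two halves of the geodesic. The balls of radius $r_i$ about
these four vertices are disjoint, and lie in the ball of radius $r_{i+1}$ about
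$x$. Hence $|S^{r_{10}}|\ge4^9|S|$. Packing balls of radius $r_{10}$ along the
geodesic now gives
  $$ |S^k|\ge\lfloor(2k+1)/3^{10}\rfloor\,4^9(2m+1)>2n $$
when $n/m$ is large, a contradiction.

So every vertex is within distance $r_{10}$ of the geodesic, and $\Gamma$ has
linear growth. A finitely generated group of linear growth has a cyclic
subgroup of finite index \cite{j}, and a torsion-free group with such a
subgroup is cyclic.
\end{proof}

\end{document}
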